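\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\BPF}{\operatorname{BPF}}
\newcommand{\Upsef}{\operatorname{Upsef}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Basepoint Free Classes That Are Not Pliant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pliant cone of Fulger and Lehmann can be strictly smaller than their basepoint free cone. In fact, every smooth projective variety of dimension $n\ge 3$ has an iterated blowup on which this happens in all codimensions from $2$ to $n-1$. The classes we construct are not even limits of sums of flat pushforwards of complete intersections, so Dang's basepoint free cone also differs from that of Fulger and Lehmann. Toric examples in every characteristic and a threefold of Picard number two are given.
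\end{abstract}
\maketitle

\section{Introduction and the main theorems}

We work over an algebraically closed field of any characteristic, unless another field is named. Varieties are integral.

Let $X$ be a smooth projective variety of dimension $n$, and let $N^k(X)$ be the real vector space of cycles of codimension $k$ modulo numerical equivalence. A class is \emph{big} if it lies in the interior of the pseudoeffective cone. We compare three closed convex cones in $N^k(X)$, each of which generalizes the nef cone of divisors.

\begin{enumerate}
\item The \emph{pliant cone} $\PL^k(X)$ of \cite{FL} is generated by the products $s_{\lambda_1}(\mathcal E_1)\cdots s_{\lambda_r}(\mathcal E_r)$ of Schur classes of globally generated vector bundles, with $\sum|\lambda_j|=k$.
\item The cone $\FC^k(X)$ is generated by the classes $\pi_*(A_1\cdots A_{e+k})$. Here $Z$ is a projective variety, $\pi\colon Z\to X$ is flat and surjective of relative dimension $e$, and the $A_i$ are ample divisors on $Z$. This cone was introduced by Dang \cite{Da}, who calls it the basepoint free cone.
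\item The \emph{basepoint free cone} $\BPF^k(X)$ of \cite{FL} is generated by the classes $s_*[p^{-1}(w)]$, for general $w\in W$. Here $s\colon U\to X$ is a flat morphism from an equidimensional quasi-projective scheme, and $p\colon U\to W$ is a proper morphism of relative dimension $n-k$ to a quasi-projective variety, such that each component of $U$ maps onto $W$.
\end{enumerate}

One has
$$\PL^k(X)\subset \FC^k(X)\subset \BPF^k(X),$$
and the three cones coincide for $k=0,1,n$. Our main result is that the outer two can differ in all the remaining codimensions, and that they do so on some smooth model of every variety.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\ge3$. Then there is a sequence of blowups with smooth centers
$$Y=Y_r\to\cdots\to Y_1\to Y_0=X$$
such that $\FC^k(Y)\ne\BPF^k(Y)$ for every $k$ with $2\le k\le n-1$. In particular,
$$\PL^k(Y)\subsetneq\BPF^k(Y)\qquad(2\le k\le n-1).$$
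\end{thm}

The centers are strata of an arrangement of general hyperplane sections.

Fulger and Lehmann \cite{FL} studied the chain
$$\PL^k\subset\BPF^k\subset\Upsef^k\subset\Nef^k,$$
in which $\Upsef^k$ is the cone of universally pseudoeffective classes. The third inclusion is strict on certain abelian varieties, by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}. The second is strict on the toric fourfold of Babaee and Huh \cite{BH}; see \cite[Example 1.11]{FL}. Whether the first can be strict has, to our knowledge, remained open. Theorem \ref{main} settles this.

For curves it was known that products of nef divisors need not generate the movable cone \cite{BDPP,La}. That does not decide the matter, because the pliant cone allows Schur classes of bundles of arbitrary rank.

The theorem also bears on the two uses of the term ``basepoint free''. In \cite[\S1.2]{DF} the definitions (2) and (3) are said to be equivalent on smooth varieties, with a reference to \cite[Corollary 3.3.4]{Da}. With the definitions as recalled above, only one inclusion holds. The difference is that the flat morphism in (2) is proper and surjective, while the one in (3) may be an open immersion.

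Our obstruction comes from the Hodge index theorem. Babaee and Huh \cite{BH} use that theorem to constrain classes of irreducible surfaces. We apply it one dimension above the class to be tested: a generator of $\FC^k$ is an ample divisor on a complete intersection, and that complete intersection has a nef class of its own. The inequality in Lemma \ref{linear}(2) is the surface case of the reverse Khovanskii--Teissier inequality \cite{LX}. Hodge index inequalities for Schur classes of ample bundles were proved by Ross and Toma \cite{RT}. We do not use their results.

\smallskip\noindent
{\sl $\bullet$ The toric model.}
\smallskip

For $m\ge3$, let $T_m$ be the blowup of $(\PP^1)^m$ at the two points $(0,\dots,0)$ and $(\infty,\dots,\infty)$, with exceptional divisors $E_0$ and $E_\infty$. Let $F_i$ be the pullback of the class of a point on the $i$-th factor. For $a\in\{0,\infty\}$, let $G_i^a$ be the proper transform of $\{x_i=a\}$. Thus $F_i\sim G_i^a+E_a$. Put
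$$F=F_1+\cdots+F_m,\qquad E=E_0+E_\infty.$$
Let $C\subset T_m$ be the closure of the curve $t\mapsto(c_1t,\dots,c_mt)$, for general constants $c_i$.

\begin{defn}
A surjective morphism $g\colon Y\to T_m$ from a smooth projective variety is \emph{admissible} if $g^*G_i^a$ and $g^*G_j^a$ have no common component whenever $i\ne j$ and $a\in\{0,\infty\}$.
\end{defn}

\begin{thm}\label{model}
Let $g\colon Y\to T_m$ be admissible, let $n=\dim Y$, and let $\omega$ be an ample class on $Y$.
\begin{enumerate}
\item Every $\gamma\in\FC^{m-1}(Y)$ satisfies
$$\gamma\cdot\omega^{n-m}\cdot g^*F\ \ge\ \sqrt{\tbinom m2}\ \ \gamma\cdot\omega^{n-m}\cdot g^*E.$$
\item The class $\Gamma=[g^{-1}(C)]$ lies in $\BPF^{m-1}(Y)$, and
$$\Gamma\cdot\omega^{n-m}\cdot g^*F\ =\ \frac m2\ \Gamma\cdot\omega^{n-m}\cdot g^*E\ >\ 0.$$
\end{enumerate}
Since $m/2<\sqrt{\binom m2}$ for $m\ge3$, the class $\Gamma$ does not lie in $\FC^{m-1}(Y)$.
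\end{thm}

The projection from a product is admissible, so we obtain toric examples.

\begin{cor}\label{toric}
For $2\le k\le n-1$, the smooth projective toric $n$-fold $Y=T_{k+1}\times\PP^{n-k-1}$ has $\PL^k(Y)\subset\FC^k(Y)\subsetneq\BPF^k(Y)$.
\end{cor}

\smallskip\noindent
{\sl $\bullet$ Movable curves.}
\smallskip

Over $\mathbb C$, a divisor is pseudoeffective if and only if it is nonnegative on all movable curves \cite{BDPP}, and the movable cone of curves is $\BPF^{n-1}$ \cite{FL}. Degeneracy loci of globally generated bundles are not enough for this test, even on a toric threefold. Indeed, the curves $C$ cover a dense subset of $T_n$, and $(F-tE)\cdot C=n-2t$. So Theorem \ref{model} gives the following.

\begin{cor}\label{test}
Let $n\ge 3$ and $n/2<t\le\sqrt{\binom n2}$. Then the divisor $F-tE$ on $T_n$ is not pseudoeffective, but it has nonnegative degree on every pliant curve class. An example is $3F-5E$ on $T_3$.
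\end{cor}

\smallskip\noindent
{\sl $\bullet$ Divisors with big square.}
\smallskip

For curves the obstruction has a form that applies to any variety.

\begin{thm}\label{square}
Let $Y$ be a smooth projective variety of dimension $n\ge3$, and let $H$ be an ample divisor. Let $M$ be an effective $\mathbb Q$-divisor such that $M^2$ is big in $N^2(Y)$. Then there is an $\varepsilon>0$ such that
$$M\cdot\gamma\ge\varepsilon\,H\cdot\gamma\qquad\text{for all }\gamma\in\FC^{n-1}(Y).$$
\end{thm}

\begin{cor}\label{fibration}
Let $Y$ be a smooth projective threefold. Let $p\colon U\to W$ be a proper surjective morphism from a dense open subset $U\subset Y$ to a quasi-projective surface. If the class of a general fiber is big, then it lies in $\BPF^2(Y)$ but not in $\FC^2(Y)$.
\end{cor}

Two classical families of curves are covered by Theorem \ref{square}.

\begin{cor}\label{classical}
Over $\mathbb C$, the following curve classes are movable but do not lie in $\FC^{n-1}$. In particular they are not pliant.
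\begin{enumerate}
\item On the blowup of $\PP^n$, $n\ge3$, at $n+2$ points in general linear position: the class of the rational normal curves through these points.
\item On the blowup of the quintic del Pezzo threefold at a general point: the class of the conics through this point.
\end{enumerate}
\end{cor}

The threefold in (2) has Picard number two, the smallest value for which the cones of curves can differ.

We do not know whether $\PL^k$ and $\FC^k$ always agree. Our inequalities hold for both cones and cannot separate them.

Section 2 contains the Hodge index argument and the proof of Theorem \ref{model}. Section 3 constructs the blowup of Theorem \ref{main}. Section 4 treats divisors with big square, and Section 5 the two classical examples.

\section{Proof of Theorem \ref{model}}

The inclusions between the three cones are essentially contained in \cite{FL} and \cite{Da}. We prove them here, since the first one is what carries our inequalities over to pliant classes.

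\begin{lem}\label{inclusions}
$\PL^k(X)\subset\FC^k(X)\subset\BPF^k(X)$.
\end{lem}

\begin{proof}
Let $\gamma=\prod s_{\lambda_j}(\mathcal E_j)$ be a nonzero generator of $\PL^k(X)$. Generating sections of the $\mathcal E_j$ give a morphism $\psi\colon X\to\Gr$ to a product of Grassmannians. By Giambelli's formula, $\gamma=\psi^*[\Omega]$ for a product $\Omega$ of Schubert varieties, of codimension $k$.

Write $\Gr=G/P$, where $G$ is a product of general linear groups. Let $B$ be a Borel subgroup preserving $\Omega$, and put $\Fl=G/B$. The variety
$$I=G\times^B\Omega\subset\Gr\times\Fl$$
is integral. The projection $I\to\Gr$ is $G$-equivariant, and $G\to G/P$ has local sections. So this projection is a Zariski locally trivial bundle, with integral fiber of dimension $e=\dim\Fl-k$. Hence $Z=X\times_{\Gr}I$ is a projective variety, and $\pi\colon Z\to X$ is flat and surjective of relative dimension $e$.

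Let $A$ be an ample divisor on $\Fl$, of degree $d=A^{e+k}>0$. The fibers of $I\to\Fl$ are translates of $\Omega$, so the pushforward of $A^{e+k}$ from $I$ to $\Gr$ is $d[\Omega]$. Pullback by $\psi$ commutes with flat pullback, proper pushforward and Chern classes \cite[Chapter 6]{Fu}. Therefore $\pi_*(A^{e+k})=d\gamma$. The pullback of $A$ to $Z$ is nef, hence a limit of ample $\mathbb Q$-divisors. Thus $\gamma\in\FC^k(X)$.

Next, let $\pi_*(A_1\cdots A_{e+k})$ be a generator of $\FC^k(X)$. We may assume that the $A_i$ are very ample. Let $W\subset\prod|A_i|$ be the open set of tuples $(D_i)$ with $\dim\bigcap D_i=n-k$, and put
$$U=\{(z,(D_i))\in Z\times W: z\in\textstyle\bigcap D_i\}.$$
Then $U$ is open in a fiber product of projective bundles over $Z$, so it is integral and flat over $X$. It is proper and surjective over $W$, and its general fiber has class $A_1\cdots A_{e+k}$ on $Z$.
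\end{proof}

\begin{lem}\label{linear}
Let $q$ be a real symmetric bilinear form with at most one positive eigenvalue. Let $A$, $N$, $D$ be vectors with $q(A,A)\ge0$ and $q(N,N)>0$.
\begin{enumerate}
\item If $q(D,N)=0$, then
$$q(A,D)^2\,q(N,N)\le -q(D,D)\,q(A,N)^2.$$
\item If $q(D,D)$, $q(A,N)$ and $q(D,N)$ are nonnegative, then
$$q(A,D)\,q(N,N)\le2\,q(A,N)\,q(D,N).$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $\nu=q(N,N)$. Write $A=aN+A'$ and $D=dN+D'$ with $A',D'\in N^\perp$. The form $-q$ is positive semidefinite on $N^\perp$, and $q(A,A)\ge0$ gives $-q(A',A')\le a^2\nu$. By the Cauchy--Schwarz inequality,
$$q(A',D')^2\le -a^2\nu\,q(D',D').$$
In case (1) we have $D=D'$ and $q(A,D)=q(A',D')$, which proves the claim. In case (2) we have $a,d\ge0$ and $-q(D',D')\le d^2\nu$. Hence
$$q(A,D)=ad\nu+q(A',D')\le2ad\nu.\qedhere$$
\end{proof}

We use the Hodge index theorem in the following form (cf.\ \cite[\S1.6]{Laz}). If $Z$ is a projective variety and $\Theta$ is a product of $\dim Z-2$ nef divisor classes, then the form $(D,D')\mapsto\Theta\cdot D\cdot D'$ on numerical divisor classes has at most one positive eigenvalue. This holds in every characteristic. For very ample classes one cuts down to an irreducible surface by Bertini's theorem and resolves it, and the general case follows by scaling and taking limits.

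\begin{lem}\label{form}
Let $Y$ be a smooth projective variety of dimension $n$, with an ample class $\omega$, and let $1\le k\le n-1$. Let $\gamma=\pi_*(A_1\cdots A_{e+k})$ be a generator of $\FC^k(Y)$, where $\pi\colon Z\to Y$. Identify divisor classes on $Y$ with their pullbacks to $Z$. Put $A=A_1$, and for divisor classes $D,D'$ on $Z$ put
$$q(D,D')=A_2\cdots A_{e+k}\cdot\omega^{n-k-1}\cdot D\cdot D'.$$
\begin{enumerate}
\item The form $q$ has at most one positive eigenvalue, and $q(A,A)\ge0$.
\item For $D\in N^1(Y)$ we have $q(A,D)=\gamma\cdot\omega^{n-k-1}\cdot D$. This number is nonnegative if $D$ is effective.
\item There is a linear form $\beta$ on $N^2(Y)$, nonnegative on pseudoeffective classes, such that $q(D,D')=\beta(D\cdot D')$ for all $D,D'\in N^1(Y)$.
\item If $N$ is a nef class on $Y$ with $\omega^{n-2}\cdot N^2>0$, then $q(N,N)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
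The class $\Theta=A_2\cdots A_{e+k}\cdot\omega^{n-k-1}$ is a product of $e+n-2=\dim Z-2$ nef classes, which gives (1). Statement (2) follows from the projection formula and the surjectivity of $\pi$.

For (3), let $\beta$ be intersection with $\pi_*\Theta$. If $V\subset Y$ is a subvariety of codimension two, then $\beta([V])=\Theta\cdot\pi^*[V]$. Since $\pi$ is flat, $\pi^*[V]$ is an effective cycle of codimension two. So $\beta([V])\ge0$.

For (4), choose $\eta>0$ such that all the $A_i-\eta\omega$ are nef on $Z$. Replacing the $k-1$ factors $A_{e+2},\dots,A_{e+k}$ by $\eta\omega$ can only decrease $q(N,N)$. Hence
$$q(N,N)\ge\eta^{k-1}\,d\,(\omega^{n-2}\cdot N^2)>0,$$
where $d>0$ is the degree of $A_2\cdots A_{e+1}$ on a fiber of $\pi$.
\end{proof}

\smallskip\noindent
{\sl Proof of Theorem \ref{model}.}

\begin{proof}
We omit $g^*$ from the notation for divisors.

(1) The inequality is linear in $\gamma$, so we may assume that $\gamma$ is a generator. Take $q$ and $A$ from Lemma \ref{form}, with $k=m-1$.

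On $T_m$ we have
$$F_i^2=0,\qquad F_i\cdot E_a=0,\qquad E_0\cdot E_\infty=0,$$
since in each case the two factors have disjoint representatives. In particular $q(F,E)=0$. The morphism $Y\to\PP^1\times\PP^1$ given by the first two coordinates is surjective, so $F_1\cdot F_2$ is a nonzero effective class on $Y$. By Lemma \ref{form}(4),
$$f:=q(F,F)>0.$$

Let $i\ne j$ and $a\in\{0,\infty\}$. Since $g$ is admissible, $G_i^a\cdot G_j^a$ is an effective class on $Y$. By Lemma \ref{form}(3),
$$0\le q(G_i^a,G_j^a)=q(F_i-E_a,F_j-E_a)=q(F_i,F_j)+q(E_a,E_a).$$
Summing over the ordered pairs $i\neq j$ gives $f+m(m-1)\,q(E_a,E_a)\ge0$. Adding the inequalities for $a=0$ and $a=\infty$, we get
$$-q(E,E)\le f\Big/\binom m2.$$
Now apply Lemma \ref{linear}(1) with $N=F$ and $D=E$. It yields
$$\binom m2\,q(A,E)^2\le q(A,F)^2.$$
Since $q(A,F)\ge0$, Lemma \ref{form}(2) turns this into the stated inequality.

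(2) Let $U\subset T_m$ be the complement of the $2m$ divisors $G_i^a$. It is the toric open set whose fan consists of the origin and the two rays through $\pm(1,\dots,1)$. Thus $U\cong\PP^1\times\mathbb G_m^{m-1}$. The projection $p$ to $\mathbb G_m^{m-1}$ is given by the ratios $x_i/x_1$, and its fibers are the curves $C$.

The set $g^{-1}(U)$ is open in $Y$, so it is irreducible and flat over $Y$. The morphism $p\circ g\colon g^{-1}(U)\to\mathbb G_m^{m-1}$ is proper and surjective. After shrinking the base, it is flat of relative dimension $n-m+1$. Its general fiber is $g^{-1}(C)$. Hence $\Gamma\in\BPF^{m-1}(Y)$.

The scheme $g^{-1}(C)$ meets none of the $G_i^a$. So the classes $F_1,\dots,F_m$, $E_0$ and $E_\infty$ all have the same restriction to it. Put $\delta=\Gamma\cdot\omega^{n-m}\cdot F_1$. Then $\delta>0$, because $F_1$ is nef, some component of $g^{-1}(C)$ maps onto $C$, and $F_1\cdot C=1$. Finally,
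$$\Gamma\cdot\omega^{n-m}\cdot F=m\delta,\qquad\Gamma\cdot\omega^{n-m}\cdot E=2\delta.\qedhere$$
\end{proof}

\section{Blowing up an arrangement of hyperplane sections}

We construct a single blowup of $X$ that has an admissible morphism to each of $T_3,\dots,T_n$.

Call a finite family of smooth divisors a \emph{normal crossing arrangement} if any $r$ of its members meet transversally, in a smooth subscheme of pure codimension $r$ or in the empty set. The members need not be connected.

\begin{lem}\label{strata}
Let $S$ be the intersection of $r\ge2$ members of a normal crossing arrangement, and blow up $S$. The blowup is smooth, and the proper transforms of the members form, together with the exceptional divisor, a normal crossing arrangement. Moreover:
\begin{enumerate}
\item the pullback of each of the $r$ chosen members is its proper transform plus the exceptional divisor;
\item the proper transforms of the $r$ chosen members have empty intersection;
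\item the pullback of any other member is its proper transform.
\end{enumerate}
\end{lem}

\begin{proof}
Near any point, the members through that point are coordinate hyperplanes and $S$ is a coordinate subspace. All the assertions can be read off from the standard charts of the blowup.
\end{proof}

\smallskip\noindent
{\sl Proof of Theorem \ref{main}.}

\begin{proof}
Fix a very ample linear system on $X$, and choose general members
$$D_{m,i}^a,\qquad 3\le m\le n,\quad 1\le i\le m,\quad a\in\{0,\infty\}.$$
By Bertini's theorem they form a normal crossing arrangement. We use the same symbols for their proper transforms.

We blow up in rounds $m=3,\dots,n$. The centers of round $m$ are intersections of divisors with first index $m$. By Lemma \ref{strata}(3), when round $m$ begins, each $D^a_{m,i}$ is still the full pullback of the original divisor. In particular $D_{m,i}^0\sim D_{m,i}^\infty$. Each round has two steps.

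\smallskip
\emph{Step 1.} For $i=1,\dots,m$ in turn, blow up $D_{m,i}^0\cap D_{m,i}^\infty$. By Lemma \ref{strata}(1) and (2), the two proper transforms are linearly equivalent and disjoint. They therefore define a morphism $\varphi_i$ to $\PP^1$ with
$$\varphi_i^*(a)=D_{m,i}^a\qquad(a=0,\infty).$$
By Lemma \ref{strata}(3), this equality survives the remaining blowups of Step 1. Put $\varphi=(\varphi_1,\dots,\varphi_m)$. The scheme-theoretic fiber of $\varphi$ over $(a,\dots,a)$ is
$$S^a=D_{m,1}^a\cap\cdots\cap D_{m,m}^a.$$

This fiber is not empty. Indeed, the corresponding intersection of hyperplane sections of $X$ is nonempty because $m\le n$. Its general point lies on no other member of the arrangement, so it is untouched by the blowups made so far. At such a point the $m$ divisors meet transversally, so $\varphi$ is smooth there. Hence $\varphi$ is surjective.

\smallskip
\emph{Step 2.} Blow up the two disjoint smooth subschemes $S^0$ and $S^\infty$. By the universal property of blowing up, $\varphi$ lifts to a surjective morphism $g_m$ to $T_m$, and $g_m^*E_a$ is the exceptional divisor over $S^a$. By Lemma \ref{strata}(1) and (3),
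$$g_m^*G_i^a=\varphi_i^*(a)-g_m^*E_a=D_{m,i}^a.$$

\smallskip
The centers of the later rounds do not involve the divisors with first index $m$. By Lemma \ref{strata}(3), the equality $g_m^*G_i^a=D^a_{m,i}$ therefore still holds on the variety $Y$ obtained after the last round. Distinct members of a normal crossing arrangement have no common component. So $g_m\colon Y\to T_m$ is admissible for every $m$ with $3\le m\le n$.

By Theorem \ref{model}, $\FC^{m-1}(Y)\ne\BPF^{m-1}(Y)$ for all these $m$. The statement about pliant classes follows from Lemma \ref{inclusions}.
\end{proof}

\section{Divisors with big square}

\noindent
{\sl Proof of Theorem \ref{square}.}

\begin{proof}
Choose $\delta>0$ such that $M^2-\delta H^2$ is pseudoeffective, and $K>0$ such that $KH-M$ is ample. We show that $\varepsilon=\delta/(2K)$ works. It is enough to treat a generator $\gamma$ of $\FC^{n-1}(Y)$. Take $q$ and $A$ from Lemma \ref{form}, with $k=n-1$.

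By Lemma \ref{form}(4) we have $q(H,H)>0$. The classes $M^2-\delta H^2$, $M\cdot H$ and $(KH-M)\cdot H$ are pseudoeffective, so Lemma \ref{form}(3) gives
$$q(M,M)\ge\delta\,q(H,H)>0,\qquad 0\le q(M,H)\le K\,q(H,H).$$
By Lemma \ref{form}(2), $q(A,M)=\gamma\cdot M\ge0$ and $q(A,H)=\gamma\cdot H\ge0$. Apply Lemma \ref{linear}(2) with $N=M$ and $D=H$. We obtain
$$\delta\,q(H,H)\,(\gamma\cdot H)\le q(A,H)\,q(M,M)\le2\,q(A,M)\,q(H,M)\le2K\,q(H,H)\,(\gamma\cdot M).$$
Divide by $q(H,H)$.
\end{proof}

\smallskip\noindent
{\sl Proof of Corollary \ref{fibration}.}

\begin{proof}
Shrinking $W$, we may assume that $p$ is flat. Let $C$ be a fiber. Its class is basepoint free, since the inclusion $U\subset Y$ is flat.

Embed $W$ as a locally closed subvariety of a projective space. The pullbacks of hyperplanes extend to a linear system on $Y$ without fixed components. Let $M$ and $M'$ be two general members. A general hyperplane misses the point $p(C)$, and $C$ is a complete curve in $U$. Hence $M\cdot C=0$.

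The divisors $M$ and $M'$ have no common component, so $M\cdot M'$ is an effective cycle. Its part meeting $U$ is a nonempty sum of fibers of $p$. Thus $M^2$ is the sum of a positive multiple of $[C]$ and an effective class, and it is therefore big. By Theorem \ref{square}, $M$ is positive on every class in $\FC^2(Y)$ of positive degree. So $[C]\notin\FC^2(Y)$.
\end{proof}

\section{Rational normal curves and conics}

In this section the base field is $\mathbb C$. In each example we find an effective divisor with big square that has degree zero on the given curves. Theorem \ref{square} then applies.

\smallskip\noindent
{\sl Proof of Corollary \ref{classical}.}

\begin{proof}
(1) Let $h$ be the hyperplane class, and let $E_1,\dots,E_{n+2}$ be the exceptional divisors. A general point of $\PP^n$ lies on a rational normal curve through the $n+2$ given points. So the proper transform $C$ of such a curve is movable. It has $h\cdot C=n$ and $E_i\cdot C=1$. Put
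$$M=(n+2)h-n\sum E_i.$$
Then $M\cdot C=0$. The class $M$ is effective, being a positive multiple of the sum of the proper transforms of the hyperplanes through $n$ of the points.

Let $\sigma=\sum E_i^2$. For $I\subset\{1,\dots,n+2\}$ with $|I|=n-1$, the proper transform of the span of the points indexed by $I$ has class
$$\Big(h-\sum_{i\in I}E_i\Big)^2=h^2+\sum_{i\in I}E_i^2.$$
Averaging over $I$ shows that $h^2+\frac{n-1}{n+2}\,\sigma$ is effective. For small $t>0$, the class $h^2+t^2\sigma$ is the square of the ample class $h-t\sum E_i$, so it is big. Hence $h^2+u\sigma$ is big whenever $0<u<\frac{n-1}{n+2}$. Now
$$M^2=(n+2)^2\Big(h^2+\frac{n^2}{(n+2)^2}\,\sigma\Big),$$
and $n^2<(n-1)(n+2)$ for $n\ge3$. So $M^2$ is big.

(2) Let $V\subset\PP^6$ be the quintic del Pezzo threefold, a smooth linear section of codimension three of $\Gr(2,5)$. We recall two classical facts.

First, every point of $V$ lies on a line. Indeed, the lines of $\Gr(2,5)$ through a point are parametrized by $\PP^1\times\PP^2$, and three divisors of type $(1,1)$ always meet.

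Second, two general points of $V$ lie on a smooth conic. Indeed, two general points of $\Gr(2,5)$ lie on a quadric $\Gr(2,4)\subset\Gr(2,5)$, and three general hyperplanes through the two points cut this quadric in a smooth conic.

Blow up a general point $x\in V$. Let $h$ be the hyperplane class and $E$ the exceptional divisor. Let $\ell$ be the class of a line not through $x$, and $\ell'$ the class of a line in $E$. Then
$$h^2=5\ell,\qquad E^2=-\ell',\qquad h\cdot E=0.$$
By the second fact, the class $2\ell-\ell'$ of the conics through $x$ is movable.

Put $M=h-2E$. It has degree zero on $2\ell-\ell'$. It is effective, because a double point imposes at most four conditions on the seven-dimensional space of linear forms. Finally,
$$M^2=5\ell-4\ell'=5(\ell-\ell')+\ell'.$$
By the first fact, $\ell-\ell'$ is effective. The effective classes $\ell-\ell'$ and $\ell'$ form a basis of the space of curve classes, so $M^2$ is big.
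\end{proof}

\end{document}
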